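# A Circle Theorem at Finite $q$ for Complex-Temperature Singularities in Potts Models on the Square Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove several results on the complex-temperature (CT) phase boundary $\mathcal B$ of the square-lattice $q$-state Potts model, in the variable $x=(e^K-1)/\sqrt q$. From series analyses for $3\le q\le 8$, Matveev and Shrock found singularities in $|x|>1$, interpreted them as endpoints of arcs of $\mathcal B$, and suggested that they occur for all $q\ge3$. We show that $\mathcal B$ does leave the circle $|x|=1$ for every integer $3\le q\le14$, but that this feature disappears at a finite value of $q$. For $q\ge400$, the partition function of any simply connected region with free boundary conditions has no zeros in $|x|\le1$, and this radius is sharp. The zeros for free, fixed, periodic and self-dual boundary conditions then have a common limiting distribution, carried by $|x|=1$. For $q\ge625$, $\mathcal B$ is the entire circle, and the magnetization and susceptibility are analytic and bounded throughout $|x|>1$.

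## 1. Introduction

This paper concerns the singularities of the square-lattice Potts model [1] at complex temperature. The free energy is known at the transition point, where the transition is of first order for $q>4$ [2], but for $q\ge3$ it is not known at general temperature. Following Yang and Lee [3] and Fisher [4], one studies its analytic structure through the zeros of the partition function. In the thermodynamic limit these form the CT phase boundary $\mathcal B$.

Chen, Hu and Wu [5] conjectured that the zeros with $\mathrm{Re}\,x>0$ lie on $|x|=1$. Their conjecture covers finite self-dual lattices and, in the thermodynamic limit, free and periodic boundary conditions. The full circle has been obtained for $q\to\infty$ [6, 7]. Kenna [8] argued from duality that for $q>4$ the zeros near the transition lie on the circle. Kim and Creswick [9] found numerically that the value of $q$ needed to put all zeros of a self-dual lattice on the circle diverges with the lattice size. They left the limiting locus at finite $q$ as an open question.

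Matveev and Shrock [10] analyzed low-temperature series for $3\le q\le8$. They found complex-conjugate points $x_e,x_e^*$, with $|x_e|>1$, at which the magnetization and susceptibility diverge. They inferred that these are endpoints of arcs of $\mathcal B$ protruding into the ferromagnetic (FM) phase, and suggested that such points are present for all $q\ge3$. Later work includes a proposed relation between arc endpoints and the Yang–Lee edge [11], and zeros on larger lattices [12]. A recent tensor-network study for $q=3$ places $x_e$ inside a two-dimensional region of zeros [13]. These findings are numerical or conjectural.

Two rigorous theories are close to the present work. The bounds of Jackson, Procacci and Sokal [14] hold for all graphs of bounded degree, but give a zero-free disc of radius less than 1. The theory of Biskup et al. [15] places the zeros near complex coexistence curves when boundary conditions are periodic and a contour expansion converges. It was applied there to the Potts model in a complex magnetic field, for unspecified large $q$.

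We determine $\mathcal B$ in the whole plane for an explicit range of finite $q$. The proof uses random-cluster contours, as in Laanait et al. [16], and an induction on ratios of partition functions in the manner of Dobrushin [17]. It also uses the familiar fact that duality acts as complex conjugation on $|x|=1$ (see [8]). The new step is to use this fact inside each contour. The contribution of the interior then becomes a finite Blaschke product, which the maximum principle bounds by 1.

Section 2 gives the definitions. Section 3 shows that $\mathcal B$ leaves the circle for $3\le q\le14$. Section 4 proves the circle theorem for $q\ge400$. Section 5 treats the density of zeros, magnetization and susceptibility for $q\ge625$. Section 6 contains our conclusions.

## 2. Definitions and Exact Relations

On a graph $G$ with $N_s$ sites and $N_b$ bonds, let $Z_G=\sum_\sigma\exp(K\sum_{\langle ij\rangle}\delta_{\sigma_i\sigma_j})$. We write
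$$a=z^{-1}=e^K,\qquad n=\sqrt q,\qquad x=(a-1)/n .$$
The Fortuin–Kasteleyn representation [18] reads $Z_G=q^{N_s}Y(G;x)$, where
$$Y(G;x)=\sum_{A}w(A),\qquad w(A)=(x/n)^{|A|}\,q^{\mathrm{cyc}(A)} . \tag{1}$$
Here $A$ runs over sets of bonds, and $\mathrm{cyc}(A)$ is the number of independent circuits of $A$. Equation (1) defines the model for real $q$. Since $Y$ depends only on the bond set $E$ of $G$, we also write $Y(E)$. We put $\langle U\rangle_E=Y(E)^{-1}\sum_{A\subseteq E}w(A)U(A)$.

An *admissible lattice* is a connected graph obtained from an $L_x\times L_y$ rectangle by adding $O(L)$ sites and bonds, where $L=L_x+L_y$. The new bonds may meet the rectangle only at its boundary sites. This includes free, fixed, cylindrical and periodic boundary conditions, and the three duality-preserving types of Ref. [10].

Let $x_j$ be the $N_b$ zeros of $Y(G;x)$, and let $\nu_G=N_b^{-1}\sum_j\delta_{x_j}$. A *limiting distribution* $\nu$ is a weak limit point of $\nu_G$ on the Riemann sphere as $L_x,L_y\to\infty$. We define $\mathcal B$ as its support. Thus a vanishing fraction of the zeros does not contribute to $\mathcal B$.

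For fixed boundary conditions, place spins on the $N$ plaquettes of a rectangle $E$, and give the outer face the spin $0$. By planar duality, the cluster model for these spins at $x$ is the model (1) on $E$ at $1/x$. Hence the zeros for fixed and free boundary conditions are reciprocals of each other.

Under this duality, the clusters not attached to the outer spin are the bounded faces of $A$. Define

- $X(A)$: the number of plaquettes enclosed by circuits of $A$;
- $P(A)$: the number of ordered pairs of distinct plaquettes in the same bounded face of $A$;
- $S(A)$: the number of ordered pairs of distinct sites in the same cluster of $A$.

Let $v(E)=\langle X^2\rangle_E-\langle X\rangle_E^2$. Each bounded face takes the spin $0$ independently with probability $1/q$. The magnetization and reduced susceptibility, normalized as in [10], are therefore
$$m_E=1-\frac{\langle X\rangle_E}{N},\qquad \bar\chi_E=\frac{(q-1)\,v(E)+\langle X+P\rangle_E}{qN}, \tag{2}$$
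with the averages taken at $1/x$. As the rectangle grows, their Taylor coefficients at $z=0$ converge to those of the low-temperature series for $m$ and $\bar\chi$.

Write the low-temperature series for the reduced free energy as $f=2K+\sum_j\phi_jz^j$. By duality, $(L_xL_y)^{-1}\ln Y$ for the free rectangle converges, order by order at $x=0$, to
$$\varphi(x)=2\ln\Big(1+\frac xn\Big)+\sum_j\phi_j\Big(\frac{x}{n+x}\Big)^j\equiv-2\sum_{k\ge1}\frac{\mu_k}{k}\,x^k . \tag{3}$$
The paramagnetic (PM) and FM free energies are
$$f_{PM}=\ln q+\varphi(x),\qquad f_{FM}=\ln q+2\ln x+\varphi(1/x). \tag{4}$$

## 3. Potts Models with $3\le q\le14$

Table 1 lists the $\phi_j$ through order 14, obtained by taking the logarithm of the published partition function series [19]. A subgraph of the square lattice with at most 14 bonds has at most four independent circuits. These coefficients are therefore polynomials of degree at most 4 in $r=q-1$, and the tables of Briggs, Enting and Guttmann for $2\le q\le10$ overdetermine them.

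| $j$ | $\phi_j$ | $j$ | $\phi_j$ |
|---|---|---|---|
| 4 | $r$ | 10 | $6r^3-22r^2+28r$ |
| 6 | $2r$ | 11 | $-12r^3+66r^2-54r$ |
| 7 | $2r^2-2r$ | 12 | $r^4+\frac{181}{3}r^3-139r^2+115r$ |
| 8 | $-\frac52r^2+7r$ | 13 | $18r^4-140r^3+358r^2-236r$ |
| 9 | $12r^2-12r$ | 14 | $-45r^4+480r^3-835r^2+530r$ |

*Table 1. The nonzero coefficients $\phi_j$ for $j\le14$.*

From (3), $q^7\mu_{14}=1-7\sum_j(-1)^j\binom{13}{j-1}\phi_j$, that is,
$$q^7\mu_{14}=1-572460\,r+518721\,r^2-103096\,r^3+1407\,r^4 . \tag{5}$$
Table 2 shows that $|\mu_{14}|>1$ for $q=3,\dots,14$. In the closest case, $q=14$, the exact value is $-106094715/105413504$.

| $q$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\mu_{14}$ | 58.4 | 17.2 | −2.92 | −6.79 | −6.32 | −5.04 | −3.85 | −2.91 | −2.20 | −1.68 | −1.29 | −1.006 |

*Table 2. Rounded values of $\mu_{14}$ from eq. (5).*

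**Theorem 1.** *Let $q$ be an integer with $3\le q\le14$, and put $\lambda=|\mu_{14}|^{1/14}>1$. Every limiting distribution gives positive mass to $|x|\le1/\lambda$ for free or periodic boundary conditions, and to $|x|\ge\lambda$ for fixed boundary conditions. Both statements hold for the self-dual lattices of types 1 and 2 in [10].*

*Proof.* On the lattices of types 1 and 2, fix the single adjoined spin, which then acts as a boundary field proportional to $K$. All the models now have interactions of bounded degree. The high-temperature cluster expansion [20] gives a zero-free disc $|x|<r_0$ independent of the lattice size. It also shows that the Taylor coefficients of $(L_xL_y)^{-1}\ln Y$ converge to those of (3).

Since $Y=\prod_j(1-x/x_j)$, this means that $\int x^{-k}d\nu_G\to\mu_k$. The function $x^{-14}$ is bounded and continuous on $|x|\ge r_0$, so $\int x^{-14}d\nu=\mu_{14}$. This is impossible if $\nu$ is carried by $|x|>1/\lambda$. The statements about $|x|\ge\lambda$ follow by duality. ∎

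## 4. Potts Models with $q\ge400$

Throughout this section $q$ is real, $n\ge20$, and $\rho=1.08$.

### 4.1 Solid Sets and Hulls

A finite set $E$ of bonds of $\mathbb Z^2$ is *solid* if it contains all four sides of every plaquette enclosed by one of its circuits. A bond of $E$ is *exposed* if one of its two adjacent plaquettes has a side not in $E$. A site is *outer* if it lies strictly inside no circuit of $E$. In a solid set, the endpoints of an exposed bond are outer.

**Lemma 1.** *If $F\subseteq E$ are solid, one can pass from $E$ to $F$ by deleting one exposed bond at a time, with every intermediate set solid.*

*Proof.* An exposed bond lies strictly inside no circuit, so deleting it preserves solidity. An unexposed bond is interior to a maximal edge-connected union of plaquettes whose sides all lie in $E$. The outer boundary of this union is a circuit of exposed bonds. Hence, if $F$ contains all exposed bonds of $E$, then $F=E$. ∎

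A *hull* is a connected solid graph, possibly a single site. The hull of a cluster is the cluster together with everything enclosed by its circuits. The blocks of a hull $H$ are of two kinds: bridges, and *islands*, each consisting of a self-avoiding polygon and all bonds inside it.

The *rim* of $H$ consists of the bridges and these polygons. Let $b(H)$ be the number of rim bonds. Let $\ell(H)$ be the sum of the perimeters of the blocks, a bridge having perimeter 2.

An island of perimeter $\ell$ with $s$ plaquettes and interior bond set $I$ satisfies
$$4s=2|I|+\ell . \tag{6}$$
With Euler's relation, this shows that exactly $\ell+4$ half-bonds at its sites do not belong to it. The same count holds for a bridge. Adding blocks one at a time, we see that exactly $\ell(H)+4$ half-bonds at sites of $H$ do not belong to $H$. We put
$$d(H)=b(H)+\ell(H)+4 .$$

Take the duals of the interior bonds of all islands and translate them by $(-\frac12,-\frac12)$. Call the resulting set $H'$. Each of its bonds is the bottom or left side of a plaquette of $H$. Thus $H'\subseteq H$ and $|H|-|H'|=b(H)$. Define
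$$\Theta_H(x)=x^{|H|}\,\frac{Y(H';1/x)}{Y(H';x)} . \tag{7}$$

**Lemma 2.** *Let $E$ be solid, and let $H_1,\dots,H_k$ be site-disjoint hulls in $E$, each containing an outer site. Let $\hat E$ be the set of bonds of $E$ that touch no $H_j$, and let $F=\hat E\cup H_1'\cup\dots\cup H_k'$. Then $\hat E$, the $H_j'$ and $F$ are solid, and $|E\setminus F|\le\sum_jd(H_j)$. The configurations $A\subseteq E$ in which every $H_j$ is the hull of a cluster have total weight*
$$Y(F)\prod_jn^{-\ell(H_j)/2}\,\Theta_{H_j}(x). \tag{8}$$

*Proof.* A circuit of $\hat E$ avoids $H_j$, which is connected and has an outer site. It therefore encloses no part of $H_j$, so $\hat E$ is solid. A circuit of dual interior bonds lies strictly inside one island, as does everything it encloses, so $H_j'$ is solid. The parts of $F$ are site-disjoint. Hence $F$ is solid and $Y(F)=Y(\hat E)\prod_jY(H_j')$. The bound on $|E\setminus F|$ follows from the counts above.

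A hull $H$ is the hull of a cluster exactly when its rim lies in $A$ and no bond outside $H$ that touches $H$ lies in $A$. The bonds inside the islands and those of $\hat E$ are unconstrained. The weight factorizes over the blocks and $\hat E$, and a bridge contributes $x/n$.

In an island, let $A'$ be the set of translated duals of the interior bonds not in $A$. The number of independent circuits of $A$ in the island equals its number of bounded faces. This is the number of components of $A'$ on $s$ sites, namely $s-|A'|+\mathrm{cyc}(A')$. By (6), the island contributes
$$\Big(\frac xn\Big)^{\ell+|I|}q^{s}\sum_{A'}\Big(\frac1{nx}\Big)^{|A'|}q^{\mathrm{cyc}(A')}=n^{-\ell/2}x^{\ell+|I|}\sum_{A'}\Big(\frac1{nx}\Big)^{|A'|}q^{\mathrm{cyc}(A')} . \tag{9}$$
The product over the blocks of $H$ is $n^{-\ell(H)/2}x^{|H|}Y(H';1/x)$, which gives (8). ∎

### 4.2 A Bound on Sums over Hulls

Let $\omega(H)=20^{-\ell(H)/2}\rho^{\,d(H)}$.

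**Lemma 3.** *(a) The sum of $\omega(H)$ over hulls that contain a given site, not in the interior of an island, is less than $2.07$.*

*(b) The sum over hulls in which a given bond lies on the perimeter of an island, with the island on a given side, is less than $0.0234$.*

*Proof.* Let $p_\ell$ count self-avoiding polygons up to translation, and let $c_k$ count $k$-step self-avoiding walks. The exact enumerations [21] give
$$p_4,p_6,\dots,p_{22}=1,\ 2,\ 7,\ 28,\ 124,\ 588,\ 2938,\ 15268,\ 81826,\ 449572,$$
and $c_{23}=17266613812$.

The number of polygons through a given bond, with the interior on a given side, is $N_\ell=\ell p_\ell/4$. Each polygon through the bond determines an $(\ell-1)$-step walk with prescribed first step, so $2N_\ell\le c_{\ell-1}/4$. Also $c_{k+2}\le9c_k$. For $\Pi(y)=\sum_\ell N_\ell y^\ell$ we obtain
$$\Pi(0.29)\le\sum_{\ell\le22}N_\ell(0.29)^\ell+\frac{c_{23}}8\,\frac{(0.29)^{24}}{1-9(0.29)^2}<0.01011+0.00112<0.0113 . \tag{10}$$

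The weight $\omega(H)$ is $\rho^4$ times a product over blocks. A bridge gives $\rho^3/20$. An island of perimeter $\ell$ gives $t^\ell$, where $t=\rho^2/\sqrt{20}$. Note that $1.11\,t<0.29$.

Root the tree of blocks at the given site or island. Call a block together with its descendants a *branch*. Each branch starts with a half-bond at its point of attachment: either the bridge itself, or the first bond of the island's perimeter in the counterclockwise direction. Distinct branches start with distinct half-bonds, which do not belong to the parent block.

Let $T_k$ be the total weight of branches of depth at most $k$ that start with a given half-bond, so that $T_0=0$. Ignoring the mutual avoidance of branches gives
$$T_{k+1}\le\frac{\rho^3}{20}(1+T_k)^3+(1+T_k)^4\,\Pi\big(t(1+T_k)\big).$$
If $T_k\le0.11$, the right side is less than $0.0862+0.0172<0.11$. Hence $T_k\le0.11$ for all $k$. The sum in (a) is at most $(1.11\rho)^4<2.07$. The sum in (b) is at most $(1.11\rho)^4\,\Pi(0.29)<0.0234$. ∎

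### 4.3 Absence of Zeros in $|x|\le1$

For an exposed bond $e$ of a solid set $E$, write $E_0=E\setminus\{e\}$ and $R=Y(E)/Y(E_0)$.

**Theorem 2.** *Let $q\ge400$ and $|x|\le1$. Then $Y(E;x)\ne0$ for every solid $E$, and $|R-1|\le0.072$ for every exposed bond. In particular, with fixed boundary conditions the partition function has no zeros in $|x|\ge1$, for any lattice size.*

*Proof.* We use induction on $|E|$, starting from $Y(\emptyset)=1$. Assume the theorem, on the whole closed disc, for all smaller solid sets. Their ratios then satisfy $|R|^{-1}\le1/0.928<\rho$.

Rotate the lattice so that $e$ is horizontal and the plaquette above it has a side not in $E$. Then $e\notin H'$ for every hull $H\subseteq E$.

Adding $e$ to a configuration multiplies its weight by $qx/n$ if this closes a circuit, and by $x/n$ otherwise. Therefore
$$Y(E)=\Big(1+\frac xn\Big)Y(E_0)+\Big(1-\frac1q\Big)\sum_{A:\ e\text{ lies on a circuit of }A}w(A).$$
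The bond $e$ lies on a circuit exactly when the hull of its cluster has $e$ on the perimeter of an island. This island must lie below $e$. Let $\mathcal H_1$ be the set of such hulls in $E$. By Lemma 2,
$$R=1+\frac xn+\Big(1-\frac1q\Big)\sum_{H\in\mathcal H_1}\pi(H),\qquad \pi(H)=n^{-\ell(H)/2}\,\Theta_H(x)\,\frac{Y(\hat E\cup H')}{Y(E_0)} . \tag{11}$$

By induction $Y(H';x)$ has no zeros in the closed disc. Since $x^{|H|}Y(H';1/x)$ is a polynomial, $\Theta_H$ is analytic there. On $|x|=1$ we have $Y(H';1/x)=\overline{Y(H';x)}$, because the coefficients are real, and so $|\Theta_H|=1$. The maximum principle gives
$$|\Theta_H(x)|\le1\qquad\text{for }|x|\le1 . \tag{12}$$

The solid set $\hat E\cup H'$ lies in $E_0$ and omits at most $d(H)-1$ of its bonds. By Lemma 1, the last factor in (11) is a product of at most $d(H)-1$ inverse ratios for smaller sets. Hence
$$|\pi(H)|\le\rho^{-1}(20/n)^{\ell(H)/2}\,\omega(H). \tag{13}$$
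Lemma 3(b) now gives $|R-1|\le0.05+0.0234/1.08<0.072$. Every nonempty solid set has an exposed bond, so $Y(E)\ne0$. The last assertion of the theorem follows by duality. ∎

### 4.4 Free Energy and Specific Heat

By Lemma 1 and Theorem 2, $|\ln Y(E)|\le0.075\,|E|$ on the closed disc. By Vitali's theorem, $(L_xL_y)^{-1}\ln Y$ for the free rectangle converges locally uniformly in $|x|<1$. Thus $\varphi$ is analytic and bounded in the open unit disc.

It follows from (4) that the low-temperature series for $f-2K$ continues analytically to all of $|x|>1$. The same holds for its derivatives, including the reduced specific heat $C/(k_BK^2)$.

### 4.5 The CT Phase Boundary $\mathcal B$

**Theorem 3.** *Let $q\ge400$. For any sequence of admissible lattices,*
$$\sum_j\big|\ln|x_j|\big|=O(L). \tag{14}$$
*Moreover, $\nu_G$ converges to a probability measure $\nu$ on $|x|=1$ that does not depend on the boundary conditions. It is determined by*
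$$\int\frac{\zeta+x}{\zeta-x}\,d\nu(\zeta)=1-x\varphi'(x),\qquad|x|<1 . \tag{15}$$

*Proof.* Let $E$ be the rectangle, $N_\partial$ its number of boundary sites, and $N_+$ the number of added bonds. Classify the configurations on $E$ by the hulls of all clusters that meet the boundary. These hulls are site-disjoint, since each cluster has an outer site. They determine which boundary sites are connected within $E$.

For a given family of hulls, the sum over the added bonds is therefore a common factor. Its modulus is at most $(1+n)^{N_+}$ for $|x|\le1$. By Lemmas 1 and 2, Theorem 2 and (12), the weight of the family on $E$ has modulus at most $|Y(E)|\prod_j\omega(H_j)$. Assign each hull to its first boundary site in some fixed order. Lemma 3(a) then gives
$$|Y(G)/Y(E)|\le(1+n)^{N_+}(3.07)^{N_\partial}\le e^{cL},\qquad|x|\le1, \tag{16}$$
with $c$ independent of the lattice size.

The ratio $Y(G)/Y(E)$ is analytic on the closed disc and equals 1 at $x=0$. Jensen's formula gives
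$$\sum_{|x_j|<1}\ln(1/|x_j|)\le cL .$$
The leading coefficient of $Y(G)$ is $n^{N_b-2N_s+2}$, so
$$\sum_j\ln|x_j|=(2N_s-N_b-2)\ln n=O(L).$$
These two relations prove (14). In particular, every limiting distribution is carried by $|x|=1$.

The function $\psi=\ln|Y(G)/Y(E)|$ is subharmonic, vanishes at $0$, and is at most $cL$. Hence the mean of $|\psi|$ on the circle $|x|=\frac12$ is at most $2cL$. It follows that $N_b^{-1}\ln|Y(G)|\to\frac12\mathrm{Re}\,\varphi$ in $L^1$ on that circle.

For $k\ge1$, the $k$th Fourier coefficient of $\ln|1-x/\zeta|$ on that circle is a bounded continuous function of $\zeta$ on the sphere. It equals $-(2\zeta)^{-k}/(2k)$ for $|\zeta|\ge\frac12$. Comparison with (3) shows that every limiting distribution has $\int\zeta^{-k}d\nu=\mu_k$. These moments determine a probability measure on the unit circle, and summing them gives (15). ∎

By (14), only $O(L/\epsilon)$ of the roughly $2L_xL_y$ zeros lie outside the annulus $e^{-\epsilon}\le|x|\le e^{\epsilon}$. Individual zeros need not lie exactly on the circle, so there is no conflict with the finite-lattice data of [9].

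The zeros for free boundary conditions approach the circle, so the radius in Theorem 2 cannot be increased. Theorem 3 also proves, for $q\ge400$ and in the sense of limiting distributions, the thermodynamic-limit part of the conjecture of [5]. No restriction to $\mathrm{Re}\,x>0$ is needed.

## 5. Potts Models with $q\ge625$

For $n\ge25$, the factor $(20/n)^{\ell/2}\le(0.8)^{\ell/2}$ in (13) absorbs powers of $\ell$. An island has $s\le\ell^2/16$ plaquettes. By (6), every hull with $\ell=\ell(H)\ge4$ therefore satisfies
$$b\le\ell,\qquad d\le2\ell+4,\qquad|H'|\le\ell^2/8-\ell/2 . \tag{17}$$
We shall also use
$$\Big(\frac{\ell^2}4+\ell+4\Big)(0.8)^{\ell/2}<14.1\qquad\text{for even }\ell\ge0, \tag{18}$$
where the maximum occurs at $\ell=16$.

The estimates below are made on $|x|=1$. By Theorem 2, the logarithmic derivatives and the averages $\langle\cdot\rangle_E$ are analytic on the closed disc, so the final bounds extend to $|x|\le1$.

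### 5.1 Density of Zeros

**Theorem 4.** *For $q\ge625$, the measure $\nu$ has a density $g(\theta)$ with respect to $d\theta/2\pi$, where $x=e^{i\theta}$, and $\frac13\le g\le\frac53$. Hence $\mathcal B$ is exactly the circle $|x|=1$.*

*Proof.* We show by induction on $|E|$ that $|\partial_x\ln R|\le\frac13$. By Lemma 1 and the induction hypothesis, $|\partial_x\ln Y(H')|\le|H'|/3$. Equations (7), (11) and (17) then give
$$|\partial_x\ln\pi(H)|\le b+\tfrac53|H'|+\tfrac13(d-1)\le\tfrac56\big(\ell^2/4+\ell+4\big).$$
Using (13), (18) and Lemma 3(b),
$$|\partial_x\ln R|\le\rho\Big(\frac1{25}+\frac56\cdot14.1\cdot\frac{0.0234}{\rho}\Big)<0.32 ,$$
which completes the induction.

A rectangle has at most two bonds per site, so $|\varphi'|\le\frac23$ in the disc. The real part of (15) is the Poisson integral of $\nu$. It lies between $\frac13$ and $\frac53$, and the theorem follows. ∎

### 5.2 Magnetization

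**Theorem 5.** *For $q\ge625$, the low-temperature series for $m$ and $\bar\chi$ continue to bounded analytic functions on all of $|x|>1$.*

By (2) and Vitali's theorem, it suffices to bound $\langle X\rangle_E$, $v(E)$ and $\langle P\rangle_E$ by a constant times $|E|$. For a function $\Phi$ of solid sets, call $\Phi(E)-\Phi(E_0)$ an *increment*. By Lemma 1 it suffices to show that the increments are bounded. We do this by induction on $|E|$, treating $\langle X\rangle$ here and the other quantities in section 5.3.

**An identity for increments.** Orient $e$ as before, and let $i,j$ be its endpoints. Let $\mathcal H_2$ be the set of hulls in $E_0$ that contain both $i$ and $j$, with $\pi(H)$ defined as in (11). For an observable $U$, let $\langle U|H\rangle$ be its average over the configurations with hull $H$. Put $\Delta_U(H)=\langle U|H\rangle-\langle U\rangle_{E_0}$. Then
$$R\,\big(\langle U\rangle_E-\langle U\rangle_{E_0}\big)=\sum_{H\in\mathcal H_1}\pi(H)\Delta_U(H)-\frac xn\sum_{H\in\mathcal H_2}\pi(H)\Delta_U(H)+\frac xnJ_U, \tag{19}$$
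where
$$J_U=\frac1{Y(E_0)}\sum_{A\subseteq E_0:\ i\not\leftrightarrow j}w(A)\,\big[U(A\cup\{e\})-U(A)\big].$$

To verify (19), sum $w(A)\,[U(A)-\langle U\rangle_{E_0}]/Y(E_0)$ over $A\subseteq E$. The terms without $e$ sum to zero. The terms with $e$ on a circuit give the first sum. In the remaining terms, remove $e$, which produces the factor $x/n$ and the correction $J_U$. What is left is a sum over $A\subseteq E_0$ with $i\not\leftrightarrow j$. It equals minus the corresponding sum with $i\leftrightarrow j$, which is the sum over $\mathcal H_2$.

**A contraction estimate.** All hulls in (19) have $\ell\ge4$ and $|\pi(H)|\le(0.8)^{\ell/2}\omega(H)$. Omitting the one-site hull from Lemma 3(a) gives $\sum_{\mathcal H_2}\omega<2.07-\rho^4<0.71$. Suppose that $J_U$ is bounded and that
$$|\Delta_U(H)|\le Q(\ell)+\delta\,\big(d+2|H'|\big), \tag{20}$$
where the polynomial $Q$ and the bound on $J_U$ do not depend on $\delta$, $E$ or $x$. By (17), $d+2|H'|\le\ell^2/4+\ell+4$. Since $\rho\,(0.0234+0.71/25)\cdot14.1<0.8$, equations (18) and (19) give
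$$\big|\langle U\rangle_E-\langle U\rangle_{E_0}\big|\le c+0.8\,\delta, \tag{21}$$
with $c$ independent of $\delta$, $E$ and $x$. An inductive bound $\delta$ on increments is thus reproduced if $\delta\ge5c$.

**Additivity.** Each of the functions $\Phi=\langle X\rangle,\ v,\ \langle P\rangle,\ \langle S\rangle$ vanishes on the empty set. Each satisfies $\Phi(\hat E\cup H')=\Phi(\hat E)+\Phi(H')$, because the two parts are site-disjoint and neither encloses any of the other. If the increments of $\Phi$ on sets smaller than $E$ are at most $\delta$ in modulus, Lemma 1 gives
$$|\Phi(H')|\le\delta|H'|,\qquad|\Phi(\hat E)-\Phi(E_0)|\le\delta\,(d+|H'|). \tag{22}$$

**The case $U=X$.** Adding a bridge does not change $X$, so $J_X=0$. Given $H$, we have $X(A)=s(H)+X(A\cap\hat E)$, where $s(H)\le\ell^2/16$ is the number of plaquettes of $H$. Therefore
$$\Delta_X=s(H)+\langle X\rangle_{\hat E}-\langle X\rangle_{E_0},$$
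and (22) implies (20). Hence $\langle X\rangle$ has bounded increments, which proves Theorem 5 for $m$. It also follows that $|\Delta_X|$ is bounded by a fixed polynomial in $\ell$.

### 5.3 Susceptibility

For the variance, take $U=(X-\langle X\rangle_{E_0})^2$. Then $J_U=0$ and
$$\Delta_U=\Delta_X^2+v(\hat E)-v(E_0),$$
so (22) again implies (20). The increment of $v$ differs from $\langle U\rangle_E-\langle U\rangle_{E_0}$ by the square of the increment of $\langle X\rangle$, which is bounded. By (21), $v$ has bounded increments.

Duality exchanges $P$ and $S$, so we treat them in a joint induction with a common $\delta$. Given $H$, the weight factorizes between $A\cap\hat E$ and the dual configuration $A'\subseteq H'$. By (9), on $|x|=1$ the averages over $A'$ are the complex conjugates of the averages $\langle\cdot\rangle_{H'}$.

The faces of $A$ within the islands correspond to the clusters of $A'$. The clusters of $A$ within the islands that miss the rim correspond to the bounded faces of $A'$. If $H$ has $V(H)$ sites, the cluster containing its rim has $M=V(H)-X(A')$ sites. Hence
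$$P(A)=P(A\cap\hat E)+S(A'),\qquad S(A)=S(A\cap\hat E)+P(A')+M(M-1).$$
By the bounds already proved for $\langle X\rangle$ and $v$, the averages of $M$ and $M^2$ are bounded by fixed polynomials in $\ell$. With (22), this gives (20) for both $P$ and $S$.

Adding a bridge does not change $P$, so $J_P=0$. It increases $S$ by twice the product of the sizes of the clusters of $i$ and $j$. Apply Lemma 2, within $E_0$, to the hulls of these two clusters. This gives
$$|J_S|\le2\Big(\sum_H(0.8)^{\ell(H)/2}\,\omega(H)\,Q(\ell(H))\Big)^2$$
for a fixed polynomial $Q$. The sum is over the hulls of Lemma 3(a), and is therefore finite.

By (21), $\langle P\rangle$ and $\langle S\rangle$ have bounded increments. This completes the proof of Theorem 5. ∎

## 6. Conclusions

We have shown that the CT phase diagram of the square-lattice Potts model changes qualitatively at a finite value of $q$. For integer $3\le q\le14$, a positive fraction of the zeros stays away from $|x|=1$. For $q\ge400$, the limiting distribution is carried by this circle. For $q\ge625$, the boundary $\mathcal B$ is the whole circle, so the CT extensions of the PM and FM phases are exactly $|x|<1$ and $|x|>1$. In that range the magnetization and susceptibility have no singularity in the FM phase. The singularities found in [10] are therefore not a feature of the FM phase for all $q\ge3$.

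If $q_*$ denotes the supremum of the values of $q$ for which $\mathcal B$ leaves the circle, then
$$14\le q_*\le400 .$$
We do not expect either bound to be sharp. Our results do not determine the shape of $\mathcal B$ at small $q$, or the positions and exponents of the points $x_e$. The finite-lattice part of the conjecture of [5] is also not settled here.
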